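# False-Name-Proof Data Acquisition via Peer Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to buy data when the analyst has no test data and cannot verify who is selling. A provider may open many accounts and fill them with copied, split or fabricated datasets. We use the Bayesian model of Chen, Shen and Zheng with finitely many parameter values, and we drop their assumption of verified identities. We give a mechanism in which reporting one's true dataset from one account is an equilibrium. Adding accounts or distorting one's posterior is strictly worse, and an adversary without data loses money in expectation. No honest majority is needed: for all large $n$, the mechanism withstands $\Theta(n^2)$ false accounts when there are $n$ honest providers. With budget $B$, each honest provider earns $\Theta(B/n)$ in expectation and posts a deposit of $O(B/\sqrt n)$. We prove that all three orders are optimal. In particular, every false-name-proof mechanism with non-negative payments has exponentially small rewards.

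## 1 Introduction

Machine learning increasingly depends on data bought from strangers. The buyer often cannot check the data against a test set, and on an open platform she cannot check who is selling it either. Peer prediction addresses the first difficulty by scoring each provider against the others. Chen, Shen and Zheng [3] showed that it can elicit whole datasets within a budget, provided that identities can be verified. They closed by observing that an adversary with no data profits from their mechanism, especially with many accounts. They asked for the tradeoff between guarantees for strategic agents and guarantees against adversaries. We determine this tradeoff, up to constant factors, for finite parameter spaces.

The obvious remedies fail. Deleting duplicates does not help, because honest datasets can coincide and a forger can resample. An entry fee alone does not help, because a copy earns about as much as the original. Halving all payments with each new account deters copying but leaves exponentially small rewards. There also seems to be a hard barrier. An adversary who holds most of the accounts can invent a parameter value, simulate honest providers, and make the real ones look like outliers.

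We show that the barrier lies much further out. Suppose a provider faces $n$ honest peers, where $n$ is unknown to the analyst.

1. **A mechanism (Theorem 5.1).** There is a budget-feasible rule under which he cannot gain from any use of up to $cn^2$ accounts. Honest providers earn $\Theta(B/n)$, the best order possible even with verified identities. Each account risks a deposit of $O(B/\sqrt n)$.
2. **The deposit is necessary (Theorem 6.1).** With deposit $L$, no false-name-proof rule gives an expected reward above $O(L/\sqrt n)+O(Be^{-cn})$. This holds even if the analyst observes the true parameter.
3. **The quadratic limit is necessary (Theorem 6.2).** At these rewards and deposits, $cn^2$ is optimal up to the constant. A rule that withstands $n^{2+\delta}$ accounts with polynomial deposits has superpolynomially small rewards.

The mechanism replaces mutual information by a score that can be added across accounts. Each report is turned into a matrix of likelihood ratios, and the main term of the payment is linear in that matrix, at a price set by the sum of all reports. Honest peers move the price by zero on average, while a provider's own accounts move it against him. The analyst can also test whether the sum is consistent with some parameter value. An adversary must choose his reports before he knows which way the honest ones will push the sum. They push it by order $n$, and he needs about $n^2$ accounts to make this look like sampling noise.

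## 2 Related Work

Peer prediction was introduced in [15]. The mechanism of [3] builds on the pointwise mutual information payment of [11]. Later work on truthful data acquisition includes [21, 4, 18]. These mechanisms give each provider one report, and the recent work [18] states this as an explicit assumption. Jurca and Faltings [9] study coalitions that share their payments and interpret them as Sybil attacks. In their setting the number of reports is fixed and every identity has a signal of its own. The mechanisms of [17, 20] tolerate a fraction of malicious participants in a given population. To our knowledge, no earlier peer prediction mechanism deters a provider from adding accounts while keeping polynomially large rewards.

False names were studied in distributed systems by [7] and in auctions by [19]. Mazorra and Della Penna [13] show that splitting a fixed reward among indistinguishable claimants forces exponentially shrinking shares. They also note that payoffs that are linear in one's own action, at a price set by the total, resist false names. We use this observation. Wagering mechanisms [12] resist false names when the outcome is observed. In data attribution, [1] penalizes replication, and [2] bounds the gain from false names by grouping accounts into clusters. Both take as given a way to evaluate the trained model.

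Our single-account score is a form of score matching [8], in the discrete versions of [6, 14]. Side bets with mean zero go back to [5], and the threshold $n^2$ resembles the square root law of steganography [10]. What is new here is the payment rule that makes such a score additive over accounts, its implementation without ground truth, and the matching lower bounds.

## 3 Model

An analyst wants to learn a parameter $\theta$ in a finite set $\Theta$ of size $m\ge2$. Each provider holds a dataset from a finite set $\mathcal D$. An adversary without data holds $\emptyset$, whose posterior is the prior. We keep the first two assumptions of [3] and add positivity.

**Assumption 3.1.** The providers' datasets are independent given $\theta$.

**Assumption 3.2.** The analyst knows the common prior $p(\theta)$ and the posterior $p(\theta\mid D)$ of every dataset. All these probabilities are positive.

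We take every $D\in\mathcal D$ to be *informative*, meaning that its posterior differs from the prior. Uninformative reports are discarded. Appendix C.3 covers providers who sometimes draw uninformative datasets.

Write $\ell_D(\theta)=p(\theta\mid D)/p(\theta)$. A provider's *source* is the marginal distribution $\mu$ of his dataset. By Bayes' rule, his dataset has distribution $\mu_\theta(D)=\mu(D)\ell_D(\theta)$ given $\theta$. Sources may differ between providers. The analyst knows only that each source carries some information.

**Assumption 3.3.** There is a known $\gamma>0$ such that every source satisfies $\|\mu_\theta-\mu_\eta\|_1^2\ge\gamma$ for all $\theta\ne\eta$.

**Example 3.1.** Let $\Theta$ be a finite class of classifiers on a finite feature space. Each provider holds between $1$ and $N$ examples whose labels are flipped at a known rate in $(0,1/2)$. The analyst can compute posteriors without knowing anyone's feature distribution or sample size. Assumption 3.3 holds if any two classifiers disagree with probability bounded away from zero under each provider's feature distribution.

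Identities cannot be verified. All providers simultaneously choose *submissions*, which are finite multisets of reports, one report per account. The analyst sees only the union. A payment rule pays $r(D;H)$ to an account that reports $D$ when the other reports form the multiset $H$. A provider's *payoff* is the expected total payment to his accounts, given his dataset. The *truthful* submission is $\{D\}$ for a provider who holds $D$, and is empty for an adversary without data.

**Definition 3.1 (False-name-proofness).** A rule is *$(n,k)$-false-name-proof* if the following holds for all sources and all $D\in\mathcal D\cup\{\emptyset\}$. When $n$ peers are truthful, the truthful submission maximizes the payoff of a provider who holds $D$ among all submissions with at most $k$ accounts.

Thus honest providers have non-negative payoffs and adversaries have non-positive payoffs. Randomized submissions are mixtures and need no separate treatment. The deviating provider may know $n$ and all the sources.

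**Definition 3.2 (Faithful submission).** A submission is *faithful* if it is truthful or consists of a single report with the same posterior as the provider's dataset.

A rule is sensitive in the sense of [3] if unfaithful submissions are strictly worse. Faithful submissions give the analyst the correct joint posterior.

**Definition 3.3 (Budget and deposit).** A rule is *budget feasible* if the payments always sum to at most $B$. It has *deposit* $L\ge0$ on a set of report profiles if every payment on these profiles is at least $-L$.

Individual rationality in [3] is the case $L=0$.

Below, $c$ and $C$ denote positive constants that do not depend on the numbers of providers and accounts, on $B$, or on $L$.

## 4 Preliminaries

### 4.1 Likelihood-ratio matrices

We represent a dataset by the $m\times m$ matrix
$$x_{\theta\eta}(D)=\frac{\ell_D(\eta)}{\ell_D(\theta)}-1 .$$
It determines the posterior and is determined by it, and $x(\emptyset)=0$. We write $x_\theta$ for row $\theta$ and $|\cdot|$ for the Euclidean norm. Fix $A\ge1$ with $|x(D)|\le A$ for all $D$. Fix $\lambda>0$ below all prior and posterior probabilities, so that also $\ell_D(\theta)\ge\lambda$.

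Throughout, $X$ is the sum of the matrices of one provider's $k$ reports, $Y$ is the sum for his $n$ truthful peers, and $\bar Y^\theta=\mathbb E[Y\mid\theta]$.

**Lemma 4.1.**

(a) $\bar Y^\theta_\theta=0$ for every $\theta$.

(b) There is $\kappa\in(0,1]$ such that the entries of $X$ always sum to at least $\kappa m^{3/2}k$. In particular, some row has $|X_\theta|\ge\kappa k$.

So honest reports cancel on average in the true row, but no set of reports cancels in all rows. The next lemma says that a large submission cannot blend in with the honest reports for every value of $\theta$.

**Lemma 4.2.**

(a) $|\bar Y^\theta_\tau-\bar Y^\eta_\tau|\ge\gamma n/2$ for all $\theta\ne\eta$ and all $\tau$. In particular, $|\bar Y^\theta_\eta|\ge\gamma n/2$.

(b) For every submission there is a $\theta$ such that
$$\min_\tau|X_\tau+\bar Y^\theta_\tau|\ge\min\{\kappa k,\gamma n/4\}.$$

### 4.2 Clipping

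To bound the payments we use the map
$$G_\sigma(s)=\frac{s}{\sqrt{1+|s|^2/\sigma^2}},\qquad s\in\mathbb R^m .$$
It satisfies $|G_\sigma(s)|\le\sigma$ and $\langle s,G_\sigma(s)\rangle\ge0$. Clipping at the scale of the noise has little effect on average.

**Lemma 4.3.** For all $R,\beta>0$ there is $t_0=t_0(R,\beta,A,m)$ with the following property. Let $Z$ be a sum of $n\ge1$ independent mean-zero vectors of norm at most $A$. Let $\sigma\ge t_0\sqrt n$ and $\bar G(u)=\mathbb E\,G_\sigma(u+Z)$. Then $|\bar G(u)-u|\le\beta$ whenever $|u|\le R$, and for every $u$,
$$\langle u,\bar G(u)\rangle\ge|u|\big(\min\{|u|,R\}-\beta\big).$$

These lemmas are proved in Appendix B.

## 5 Data Acquisition with False Names

### 5.1 When the parameter is observed

First suppose that the analyst eventually sees $\theta$. Let $x^i$ be the matrix of account $i$, and let $S=\sum_i x^i$. Define
$$b_\theta(x)=2\sum_\eta(x_{\eta\theta}-x_{\theta\eta}),\qquad \|x\|_D^2=\sum_\theta\ell_D(\theta)|x_\theta|^2,\qquad V(D)=\|x(D)\|_D^2 .$$

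**Proposition 5.1.** Pay account $i$ the amount $\big(b_\theta(x^i)-\langle x^i_\theta,S_\theta\rangle\big)/p(\theta)$. Against any number of truthful peers, a provider who holds $D$ has payoff
$$V(D)-\|X-x(D)\|_D^2 .$$
Hence the rule is false-name-proof for any number of accounts.

*Proof.* His total payment is $\big(b_\theta(X)-\langle X_\theta,X_\theta+Y_\theta\rangle\big)/p(\theta)$. The term with $Y$ has mean zero by Lemma 4.1(a). Exchanging $\theta$ and $\eta$ in half of the terms gives
$$\sum_\theta\ell_D(\theta)b_\theta(X)=2\sum_{\theta,\eta}\big(\ell_D(\eta)-\ell_D(\theta)\big)X_{\theta\eta}=2\sum_\theta\ell_D(\theta)\langle x_\theta(D),X_\theta\rangle .$$
Therefore
$$\sum_\theta\ell_D(\theta)\big(b_\theta(X)-|X_\theta|^2\big)=V(D)-\|X-x(D)\|_D^2. \tag{1}$$
The left side is his payoff. ∎

Averaged over a source, $V(D)$ equals $\sum_{\theta\neq\eta}\chi^2(\mu_\eta\|\mu_\theta)$. So providers are paid for the $\chi^2$-information in their data. Appendix C.4 gives a version for continuous parameters.

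### 5.2 Without test data

We now replace $\theta$ by the row of $S$ that is closest to zero. We also clip the price, charge a small fee per account, and impose a fine when no row is close to zero. Let $C_0=4mA/\lambda$, which bounds both $|b_\theta(x(D))|/p(\theta)$ and $A/p(\theta)$.

> **Mechanism 1** (parameters $t\ge1$ and $\varepsilon\in(0,1]$).
>
> 1. Collect the reports. Let $M$ be their number, $S=\sum_i x^i$, and $\sigma=t\sqrt M$.
> 2. Choose $\hat\theta$ to minimize $|S_{\hat\theta}|$, breaking ties in a fixed order.
> 3. Set the fine $\varphi=\min\{|S_{\hat\theta}|^2/\sigma^2,\ t\sigma\}$.
> 4. Give account $i$ the score
> $$s_i=\frac{b_{\hat\theta}(x^i)-\langle x^i_{\hat\theta},G_\sigma(S_{\hat\theta})\rangle}{p(\hat\theta)}-\varepsilon-\varphi .$$
> 5. Pay account $i$ the amount $r_i=Bs_i/(C_0M)$.

The mechanism uses neither $n$ nor the sources. Given the posteriors, it takes $O(Mm^2)$ arithmetic operations.

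**Theorem 5.1.** There are constants $t,\varepsilon,c,C,n_0$, depending only on the prior, the posteriors and $\gamma$, such that Mechanism 1 is budget feasible and always has $|r_i|\le CB/\sqrt M$. For every $n\ge n_0$ it is $(n,cn^2)$-false-name-proof. More precisely, against $n$ truthful peers:

1. A provider with data earns at least $cB/n$ by being truthful.
2. Every unfaithful submission with at most $cn^2$ accounts lowers his payoff by at least $cB/n$.
3. An adversary without data who opens $k$ accounts, where $1\le k\le cn^2$, has payoff at most $-cB/(n+k)$.

The proof, in Appendix C, separates three sizes of attack. With a bounded number of accounts, the mechanism behaves like the rule of Proposition 5.1. With up to a small constant times $n$ accounts, $\hat\theta$ is still correct with high probability, and the provider's effect on the price costs more than the accounts earn. With more accounts he may control $\hat\theta$. But then Lemma 4.2(b) gives a parameter value at which he pays a large fine, and he cannot rule that value out.

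A lower bound on the number of peers removes the limit on accounts.

**Corollary 5.1.** Let $h\ge n_0$, and modify Mechanism 1 to pay zero whenever $M>ch^2$. For every $n\ge h$, the resulting rule is false-name-proof for any number of accounts. Truthful payoffs are unchanged when $n+1\le ch^2$.

*Proof.* A submission either cancels the sale and earns zero, or has at most $ch^2\le cn^2$ accounts and is covered by Theorem 5.1. If the truthful submission cancels the sale, then so does every nonempty submission. ∎

## 6 Limits of False-Name-Proof Data Acquisition

Our lower bounds hold for every source, even if the analyst knows it. Fix a source $\mu$ shared by all providers. Constants may now depend on $\mu$. Let $v_n$ be the expected payment to a truthful provider with $n$ truthful peers, averaged over his dataset. Budget feasibility gives $v_n\le B/(n+1)$, so the reward in Theorem 5.1 has the best possible order.

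**Theorem 6.1.** Consider a budget-feasible rule with deposit $L$ on profiles of between $n/2$ and $n+1$ reports. Suppose that for every $j\in[n/2,n]$, a provider with data and $j$ truthful peers cannot gain by a submission with at most $4\sqrt n$ accounts. Then
$$v_n\le \frac{CL}{\sqrt n}+CBe^{-cn}.$$
The same bound holds if payments may depend on $\theta$.

The theorem does not require adversaries without data to earn nothing, so it applies to the individually rational rules of [3]. For $L=0$ it says that such a rule either invites false names or has exponentially small rewards. A reward of order $B/n$ needs a deposit of order $B/\sqrt n$. Together with Theorem 5.1, this shows that a unit of deposit supports a reward of $\Theta(1/\sqrt n)$ until the budget binds.

**Theorem 6.2.** Let $1\le h<M$, and consider a budget-feasible rule with deposit $L$ on profiles of $M$ reports. Suppose that for every $j$ with $h\le j<M$, an adversary without data who faces $j$ truthful providers cannot get a positive payoff from $M-j$ accounts. Then
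$$\text{(a)}\quad v_{M-1}\le \frac{CB}{M}\Big(\frac{h^2}{M}\Big)^{1/3}+\frac{ChL}{M},\qquad\qquad \text{(b)}\quad v_{M-1}\le C\Big(L+\frac BM\Big)e^{-cM/h^2}.$$

Part (a) shows that with deposit $O(B/\sqrt M)$, the reward is $o(B/M)$ once $M/h^2\to\infty$. So the quadratic bounds in Theorem 5.1 and Corollary 5.1 are tight up to the constant.

Part (b) shows that larger deposits help very little. If a rule is $(j,j^{2+\delta})$-false-name-proof for all large $j$, take $h=\lceil M^{1/(2+\delta)}\rceil$. Then its reward is at most $C(L+B/M)\exp(-cM^{\delta/(2+\delta)})$.

Both theorems are proved in Appendix D.

## 7 Discussion

The constants in Theorem 5.1 depend on the model, and they grow when a single dataset is nearly conclusive. Some restriction of this kind is necessary. If every dataset reveals $\theta$, a copy is indistinguishable from an honest report, and deterring it forces $v_n\le v_{n-1}/2$.

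Finiteness of $\Theta$ also matters. Suppose $\theta$ is uniform on $[0,1]$ and each provider holds one Bernoulli($\theta$) bit. The chance that an honest account reports $1$ and sees $a$ ones among $n$ other reports is $\frac{a+1}{(n+1)(n+2)}$. If one of those reports is its own copy, the chance is $\frac{a}{n(n+1)}$. Including the symmetric case of a report $0$, the two distributions are within $2/(n+2)$ in $\ell_1$. So payments in $[-L,L]$ satisfy $v_n\le v_{n-1}/2+2L/n$, and the conclusion of Theorem 5.1 is false in this model. Finding the right deposits and thresholds for continuous parameters is open.

Finally, our guarantee concerns the truthful equilibrium with risk-neutral providers. We do not exclude other equilibria. An attacker who is willing to lose money can cause honest providers to be fined, and under Corollary 5.1 he can cancel the sale at no cost. It would be useful to know how much protection against such an attacker is compatible with false-name-proofness.

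## Broader Impact

This work is theoretical. It may help data markets operate without collecting identity documents. Deposits can exclude providers with little capital, and Theorem 6.1 shows that within the model this cost cannot be avoided.

## References

[1] A. Agarwal, M. Dahleh and T. Sarkar. A marketplace for data: An algorithmic solution. *EC*, 2019.

[2] F. A. D. Burnat and B. I. Davidson. Quotient semivalues for false-name-resistant data attribution. arXiv:2605.07663, 2026.

[3] Y. Chen, Y. Shen and S. Zheng. Truthful data acquisition via peer prediction. *NeurIPS*, 2020.

[4] A. Clinton et al. A Cramér–von Mises approach to incentivizing truthful data sharing. arXiv:2506.07272, 2025.

[5] J. Crémer and R. P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica*, 1988.

[6] A. P. Dawid, S. Lauritzen and M. Parry. Proper local scoring rules on discrete sample spaces. *Annals of Statistics*, 2012.

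[7] J. R. Douceur. The Sybil attack. *IPTPS*, 2002.

[8] A. Hyvärinen. Estimation of non-normalized statistical models by score matching. *JMLR*, 2005.

[9] R. Jurca and B. Faltings. Mechanisms for making crowds truthful. *JAIR*, 2009.

[10] A. D. Ker, T. Pevný, J. Kodovský and J. Fridrich. The square root law of steganographic capacity. *ACM Workshop on Multimedia and Security*, 2008.

[11] Y. Kong and G. Schoenebeck. Water from two rocks: Maximizing the mutual information. *EC*, 2018.

[12] N. S. Lambert et al. Self-financed wagering mechanisms for forecasting. *EC*, 2008.

[13] B. Mazorra and N. Della Penna. The cost of Sybils, credible commitments, and false-name proof mechanisms. arXiv:2301.12813, 2023.

[14] C. Meng, K. Choi, J. Song and S. Ermon. Concrete score matching: Generalized score matching for discrete data. *NeurIPS*, 2022.

[15] N. Miller, P. Resnick and R. Zeckhauser. Eliciting informative feedback: The peer-prediction method. *Management Science*, 2005.

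[16] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[17] G. Schoenebeck, F.-Y. Yu and Y. Zhang. Information elicitation from rowdy crowds. *WWW*, 2021.

[18] R. H. L. Sim, J. Fan, X. Tian, X. Xu, P. Jaillet and B. K. H. Low. Incentivizing truthfulness and collaborative fairness in Bayesian learning. *ICML*, 2026.

[19] M. Yokoo, Y. Sakurai and S. Matsubara. The effect of false-name bids in combinatorial auctions: New fraud in internet auctions. *Games and Economic Behavior*, 2004.

[20] Z. Zhao, X. Chen and Y. Zhou. It takes two: A peer-prediction solution for blockchain verifier's dilemma. arXiv:2406.01794, 2024.

[21] S. Zheng et al. Proper dataset valuation by pointwise mutual information. arXiv:2405.18253, 2024.

## Appendix A Mathematical Background

Hoeffding's inequality, applied to each entry of $Y$, gives for every $a>0$
$$\Pr\big[\,|Y-\bar Y^\theta|\ge an\ \big|\ \theta\,\big]\le2m^2\exp\Big(-\frac{a^2n}{2m^2A^2}\Big). \tag{2}$$

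We also use hypercontractivity on finite product spaces.

**Lemma A.1** (a consequence of [16, Theorem 10.21]). Let $\nu$ be a distribution on a finite set whose atoms all have probability at least $\lambda$. Let $g$ be a function of $k$ independent samples from $\nu$ that is a sum of functions of at most $i$ samples each. Then $\|g\|_q\le(q/\lambda)^{i/2}\|g\|_2$ for all $q\ge2$.

## Appendix B Missing proofs for Section 4

**Proof of Lemma 4.1.** For every source,
$$\sum_D\mu_\theta(D)x_{\theta\eta}(D)=\sum_D\big(\mu_\eta(D)-\mu_\theta(D)\big)=0,$$
which gives (a). The entries of $x(D)$ sum to
$$\sum_{\{\theta,\eta\}}\frac{(\ell_D(\theta)-\ell_D(\eta))^2}{\ell_D(\theta)\ell_D(\eta)},$$
where the sum is over unordered pairs. This is positive because $D$ is informative. Since $\mathcal D$ is finite, it is at least $\kappa m^{3/2}$ for some $\kappa\in(0,1]$. Finally, the entries of $X$ sum to at most $m^{3/2}\max_\theta|X_\theta|$. ∎

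**Proof of Lemma 4.2.** (a) We have $x_{\tau\theta}-x_{\tau\eta}=(\ell_D(\theta)-\ell_D(\eta))/\ell_D(\tau)$. For a source $\mu$, the expectation of this quantity under $\mu_\theta$ exceeds its expectation under $\mu_\eta$ by
$$\sum_D\mu(D)\frac{(\ell_D(\theta)-\ell_D(\eta))^2}{\ell_D(\tau)}\ \ge\ \|\mu_\theta-\mu_\eta\|_1^2\ \ge\ \gamma .$$
Here we used the Cauchy–Schwarz inequality and $\sum_D\mu(D)\ell_D(\tau)=1$. Summing over peers, two entries of the row $\bar Y^\theta_\tau-\bar Y^\eta_\tau$ differ by at least $\gamma n$. So its norm is at least $\gamma n/2$. The second statement is the case $\tau=\eta$.

(b) Suppose instead that every $\theta$ has a row $\tau(\theta)$ with
$$|X_{\tau(\theta)}+\bar Y^\theta_{\tau(\theta)}|<\min\{\kappa k,\gamma n/4\}.$$
By (a), $\tau$ is injective, so it is a permutation of $\Theta$.

Add up all entries of these $m$ rows. The total is less than $\kappa m^{3/2}k$. The entries coming from $X$ already contribute at least $\kappa m^{3/2}k$, by Lemma 4.1(b). With $\Lambda_D=\sum_\eta\ell_D(\eta)$, a peer with source $\mu$ contributes
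$$\sum_D\mu(D)\sum_\theta\ell_D(\theta)\Big(\frac{\Lambda_D}{\ell_D(\tau(\theta))}-m\Big)=\sum_D\mu(D)\Lambda_D\Big(\sum_\theta\frac{\ell_D(\theta)}{\ell_D(\tau(\theta))}-m\Big).$$
The $m$ ratios in the last sum have product one. By the AM–GM inequality, this contribution is non-negative, which is a contradiction. ∎

**Proof of Lemma 4.3.** The map $G_1$ is odd, has bounded third derivatives, and has Jacobian $I$ at zero. Since $G_\sigma(s)=\sigma G_1(s/\sigma)$, the third derivatives of $G_\sigma$ are at most $C/\sigma^2$, and $\|\nabla G_\sigma(s)-I\|\le C|s|^2/\sigma^2$.

Replace the summands of $Z$ by their negatives, one at a time. Each replacement preserves the first two moments of the summand. By Taylor's theorem, it changes the expectation of $G_\sigma$ by at most $CA^3/\sigma^2$. Since $G_\sigma$ is odd, we get $|\bar G(0)|\le CnA^3/\sigma^2$.

For $|u|\le R$ we also have $\|\nabla\bar G(u)-I\|\le C(R^2+nA^2)/\sigma^2$. Hence
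$$|\bar G(u)-u|\le C(A^3+R^3+RA^2)/t_0^2,$$
which is at most $\beta$ for large $t_0$. This also gives the second claim when $|u|\le R$.

Finally, $G_\sigma$ is the gradient of the convex function $\sigma\sqrt{\sigma^2+|s|^2}$. So $a\mapsto\langle e,\bar G(ae)\rangle$ is nondecreasing for every unit vector $e$. For $a>R$ it is therefore at least $R-\beta$. ∎

## Appendix C Missing proofs for Section 5

### C.1 Budget, deposit and constants

The scores sum to at most
$$C_0M-\langle S_{\hat\theta},G_\sigma(S_{\hat\theta})\rangle/p(\hat\theta)\le C_0M,$$
so the rule is budget feasible. Also $|s_i|\le C_0+C_0\sigma+1+t\sigma$, which gives $|r_i|\le CB/\sqrt M$.

Choose $\varepsilon\in(0,1]$ so that $\|x(D')-x(D)\|_D^2\ge2\varepsilon$ whenever $D\in\mathcal D$ and $D'\in\mathcal D\cup\{\emptyset\}$ have different posteriors. In particular, $V(D)\ge2\varepsilon$. Set
$$k_0=\Big\lceil\frac{2C_0+2}{\lambda\kappa^2}\Big\rceil,\quad R=Ak_0,\quad \beta=\frac{\varepsilon}{12C_0k_0},\quad \xi=\frac{\gamma}{\gamma+8A},\quad \delta=\frac{\kappa\gamma}{16A}.$$
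Next choose $t$ so that
$$t\ge t_0(R,\beta,A,m),\qquad t^2\ge\frac{12k_0(R^2+A^2)}{\varepsilon},\qquad t\ge\frac{6C_0}{\lambda\xi}.$$
Then choose $c$ so that
$$C_0\big(2c+t\sqrt{2c}\big)\le\frac{\lambda\xi\delta^2}{2t^2}.$$
Finally, take $n_0\ge\max\{1/c,\ 8Ak_0/\gamma\}$ large enough for the two uses of (2) below.

### C.2 Proof of Theorem 5.1

Fix $D\in\mathcal D\cup\{\emptyset\}$ and a submission with $1\le k\le cn^2$ accounts. Then $M=n+k$ and $\sigma$ are fixed. Let $u$ be the expected total score of the submission, and define its *ideal score*
$$I=V(D)-\|X-x(D)\|_D^2-\varepsilon k .$$

**Claim C.1.** If $k\le k_0$, then $|u-I|\le\varepsilon/4$. If $k>k_0$, then $u\le-1$.

*Proof.* Suppose first that $k\le\gamma n/(8A)$. Then $|X|\le\gamma n/8$ and $M\le2n$. Let $\mathcal E$ be the event $|Y-\bar Y^\theta|<\gamma n/8$, where $\theta$ is the true parameter. On $\mathcal E$, Lemmas 4.1(a) and 4.2(a) give $|S_\theta|<\gamma n/4<|S_\eta|$ for all $\eta\ne\theta$. So $\hat\theta=\theta$ on $\mathcal E$, and the total score there is $F-k\varphi$, where
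$$F=\frac{b_\theta(X)-\langle X_\theta,G_\sigma(X_\theta+Y_\theta)\rangle}{p(\theta)}-\varepsilon k .$$
Both $F$ and the total score are always $O(k\sqrt n)$ in absolute value. By (2), for $n\ge n_0$,
$$\big|\,u-\mathbb EF+k\,\mathbb E[\varphi\mathbf 1_{\mathcal E}]\,\big|\le\frac{\varepsilon k}{12k_0}. \tag{3}$$
Let $\bar G_\theta(z)=\mathbb E[G_\sigma(z+Y_\theta)\mid\theta]$. Lemma 4.3 applies to it, and
$$\mathbb EF=\sum_\theta\ell_D(\theta)\big(b_\theta(X)-\langle X_\theta,\bar G_\theta(X_\theta)\rangle\big)-\varepsilon k. \tag{4}$$

*Case 1: $k\le k_0$.* Here $|X_\theta|\le R$. By (1), (4) and Lemma 4.3,
$$|\mathbb EF-I|\le\beta C_0k_0=\varepsilon/12 .$$
On $\mathcal E$ the fine is at most $|S_\theta|^2/\sigma^2$, so
$$0\le k\,\mathbb E[\varphi\mathbf 1_{\mathcal E}]\le\frac{k_0(R^2+nA^2)}{t^2n}\le\frac{\varepsilon}{12}.$$
With (3), this gives $|u-I|\le\varepsilon/4$.

*Case 2: $k_0<k\le\gamma n/(8A)$.* By Lemma 4.1(b), some row has $|X_\theta|\ge\kappa k$. For this row, $\min\{|X_\theta|,R\}\ge\kappa k_0$. So (4) and Lemma 4.3 give
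$$\mathbb EF\le C_0k+\beta C_0k-\lambda\kappa^2k_0k\le-2k .$$
The fine is non-negative, so (3) gives $u\le-k$.

*Case 3: $k>\gamma n/(8A)$.* Now $k\ge\xi M\ge\xi n$. Since $X=S-Y$ and $\langle s,G_\sigma(s)\rangle\ge0$, we always have
$$-\langle X_{\hat\theta},G_\sigma(S_{\hat\theta})\rangle\le\langle Y_{\hat\theta},G_\sigma(S_{\hat\theta})\rangle\le An\sigma .$$
Hence the total score is always at most $C_0k+C_0n\sigma-k\varphi$.

By Lemma 4.2(b), there is a $\theta^*$ for which every row of $X+\bar Y^{\theta^*}$ has norm at least $2\delta n$. Given $\theta^*$, inequality (2) shows that $|S_{\hat\theta}|\ge\delta n$ with probability at least $1/2$. The provider assigns probability at least $\lambda$ to $\theta^*$. Using $k/\sigma^2\ge\xi/t^2$, we obtain
$$u\le C_0k+C_0n\sigma-\frac\lambda2\min\Big\{\frac{\xi\delta^2n^2}{t^2},\ t\sigma k\Big\}.$$
It remains to check that each term in the minimum, multiplied by $\lambda/2$, is at least $C_0k+C_0n\sigma+1$.

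For the first term, $1\le k\le cn^2$ and $M\le2cn^2$. So $C_0k+C_0n\sigma+1\le C_0(2c+t\sqrt{2c})n^2$, and the choice of $c$ applies.

For the second term, each of $k$, $n\sigma$ and $1$ is at most $\sigma k/\xi$. So $C_0k+C_0n\sigma+1\le3C_0\sigma k/\xi$, and the choice of $t$ applies. ∎

We now finish the proof of the theorem. Let $D\in\mathcal D$. The truthful submission has ideal score $I^*=V(D)-\varepsilon\ge\varepsilon$. So its expected score $u^*$ is at least $I^*-\varepsilon/4\ge3\varepsilon/4$. Every faithful submission has the same score.

An unfaithful submission with $k=1$ has $I\le I^*-2\varepsilon$, by the choice of $\varepsilon$. One with $k\ge2$ has $I\le V(D)-2\varepsilon=I^*-\varepsilon$. By Claim C.1, every nonempty unfaithful submission therefore has $u\le u^*-\varepsilon/2$.

Since $u^*-\varepsilon/2>0$ and $M\ge n+1$, the payoff of such a submission is at most
$$\frac{B(u^*-\varepsilon/2)}{C_0(n+1)}.$$
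The empty submission satisfies the same bound. The truthful payoff is $Bu^*/(C_0(n+1))$, which proves parts 1 and 2.

For $D=\emptyset$ we have $I\le-\varepsilon$. So Claim C.1 gives $u\le-3\varepsilon/4$, which proves part 3. Decreasing $c$ if necessary makes one constant work in all the statements. ∎

### C.3 Providers who may draw uninformative datasets

Suppose that sources may put mass on uninformative datasets and that Assumption 3.3 still holds. Treat such datasets as $\emptyset$. They have the same probability under every $\theta$. Hence the set $J$ of peers with informative datasets is independent of $\theta$ and of the provider's own data.

Given $J$, each peer in $J$ has the source $\mu(\cdot\mid\text{informative})$, which again satisfies Assumption 3.3. Each peer is in $J$ with probability at least $\sqrt\gamma/2$. So $|J|\ge\sqrt\gamma\,n/4$ except with probability $e^{-\Omega(n)}$.

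Apply Theorem 5.1 conditionally on $J$. On the exceptional event, any submission with $k\le cn^2$ accounts has total payment at most $CB\sqrt k=O(Bn)$ in absolute value. All the strict gaps in the theorem are $\Omega(B/n^2)$. So the theorem continues to hold with adjusted constants.

### C.4 Continuous parameters with test data

Let $\Theta=\mathbb R^d$ with a positive prior density, and let $f_D=\log\ell_D$. Assume that these functions are smooth and that the expectations below are finite. Assume also that each peer's score $\nabla f_D(\theta)$ has mean zero given $\theta$, and that integration by parts against the posterior has no boundary term. When $\theta$ is observed, pay account $i$, whose report has function $f_i$, the amount
$$-2\Delta f_i(\theta)-\Big\langle\nabla f_i(\theta),\ 2\nabla\log p(\theta)+\sum_j\nabla f_j(\theta)\Big\rangle .$$

Let $f$ be the sum of the $f_i$ over one provider's accounts. The peers' terms have mean zero. Under his posterior, $\mathbb E\,\Delta f=-\mathbb E\langle\nabla f,\nabla\log p+\nabla f_D\rangle$. So his payoff is
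$$\mathbb E|\nabla f_D|^2-\mathbb E|\nabla f-\nabla f_D|^2 .$$
Splitting a dataset across accounts changes nothing. Any submission whose pooled posterior is wrong is strictly worse.

In linear regression with a Gaussian prior and known Gaussian noise, the payment is a quadratic polynomial in $\theta$. An independent test set whose features span $\mathbb R^d$ then suffices in place of $\theta$. Substitute the least-squares estimate and subtract the known bias of the quadratic term.

## Appendix D Missing proofs for Section 6

All reports in this appendix lie in the support of $\mu$, which has at least two elements by Assumption 3.3. Decrease $\lambda$ so that $\mu_\theta(D)\ge\lambda$ on this support. Write $\bar r=r+L\ge0$, let $H_D$ be the multiplicity of $D$ in $H$, and let $\mathbb E_\theta$ denote expectation given $\theta$ when all reports are honest.

### D.1 Proof of Theorem 6.1

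We may assume that $n$ is large, since $v_n\le B$. By hypothesis, the average payoff of each deviation below is at most $v_j$, where $j$ is the number of peers the provider faces.

*Step 1: guessing the parameter.* Let $a=\lceil2/\lambda\rceil$. A provider with $j-a+1$ peers draws $\theta'$ from the prior and submits $a$ independent samples from $\mu_{\theta'}$. When $\theta'=\theta$, the reports are distributed like $j+1$ honest reports. Therefore
$$v_{j-a+1}\ \ge\ a\sum_\theta p(\theta)^2\,\mathbb E_\theta\bar r-aL\ \ge\ a\lambda(v_j+L)-aL\ \ge\ 2v_j-aL .$$
Iterating down to about $n/2$ peers gives, for all $j\in[0.6n,n]$,
$$v_j\le K,\qquad\text{where } K=aL+CBe^{-cn}.$$

*Step 2: payments cannot concentrate in the tails.* Fix $j\in[0.8n,n]$, a parameter $\theta$ and a dataset $D$. Let $D_0$ be an honest report and $H$ the multiset of $j$ other honest reports. Put $q=\mu_\theta(D)$ and
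$$\zeta_D=\frac{jq-H_D}{\sqrt j}.$$
We claim that
$$\mathbb E_\theta\big[\bar r(D_0;H)\,(\zeta_D)_+\big]\le CK. \tag{5}$$

Let $k=\lceil\sqrt j\,\rceil$. A provider with $j+1-2k$ peers submits $k$ samples from $\mu_\theta$, and $k$ more samples from $\mu_\theta$ conditioned to differ from $D$. Suppose that the true parameter is $\theta$. Then each of his first $k$ accounts sees a multiset $H$ whose density with respect to the honest distribution is
$$f(H)=\prod_{i=0}^{k-1}\frac{j-H_D-i}{(j-i)(1-q)}=\prod_{i=0}^{k-1}\Big(1+\frac{\zeta_D\sqrt j-iq}{(j-i)(1-q)}\Big).$$
If $\zeta_D\ge2$, every factor is at least $1+\zeta_D/(2\sqrt j)$, so $f\ge\zeta_D/2$. Hence $(\zeta_D)_+\le2+2f$ for every $H$.

The deviation is unprofitable, so
$$\lambda k\,\mathbb E_\theta[\bar rf]-2kL\le v_{j+1-2k}\le K .$$
Also $\lambda\,\mathbb E_\theta\bar r\le v_j+L\le2K$. These two bounds give (5).

*Step 3: copying.* A provider with $j-1$ peers submits two copies of his dataset $D_0$. Given $\theta$ and $D_0$, each copy sees a multiset whose density with respect to $j$ honest reports is
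$$\frac{H_{D_0}}{j\mu_\theta(D_0)}=1-\frac{\zeta_{D_0}}{\sqrt j\,\mu_\theta(D_0)} .$$
By (5), summed over $D$ and averaged over $\theta$,
$$v_{j-1}\ \ge\ 2v_j-\frac{2}{\lambda\sqrt j}\sum_D\mathbb E\big[\bar r\,(\zeta_D)_+\big]\ \ge\ 2v_j-\frac{CK}{\sqrt n}.$$
Iterating over $j\in[0.8n,n]$ gives $v_n\le CK/\sqrt n+CBe^{-cn}$, as required.

Every comparison of distributions was made conditionally on $\theta$. So the proof is unchanged if $r$ also depends on $\theta$. ∎

### D.2 Proof of Theorem 6.2(a)

Write $v=v_{M-1}$, and let $T\le B$ be the total payment. We may assume that $v\ge0$. Since $v\le B/M$, we may also assume that $M/h^2$ exceeds a large constant. Put $z=(\sqrt M/h)^{1/3}$.

An adversary facing $h$ providers draws $\theta'$ from the prior, and then a multiset $H'$ of $M-h$ samples from $\mu_{\theta'}$. He submits $H'$ on the event $\mathcal T$ that
$$|H'_D-M\mu_{\theta'}(D)|\le2z\sqrt M\quad\text{for all }D,$$
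and otherwise he submits nothing. By Chebyshev's inequality, $\Pr[\mathcal T]\ge1-z^{-2}$.

Fix $H'$ satisfying $\mathcal T$ and a multiset $y$ of at most $h$ reports. Compare the probability of $H'$ among $M-h$ samples from $\mu_{\theta'}$ with that of $H'+y$ among $M-h+|y|$ samples. By the multinomial formula, their ratio is a product of $|y|$ factors, each at most
$$\frac{M\mu_{\theta'}(D)+2z\sqrt M+h}{(M-h)\mu_{\theta'}(D)}\le1+\frac{Cz}{\sqrt M}$$
for some $D$. Since $zh/\sqrt M=z^{-2}$, the ratio is at most $1+Cz^{-2}$.

Apply this bound to the non-negative function $B-T$, with $y$ the honest reports, which are independent of $(\theta',H')$. It gives
$$\mathbb E[(B-T)\mathbf 1_{\mathcal T}]\le(1+Cz^{-2})(B-Mv),\qquad\text{so}\qquad \mathbb E[T\mathbf 1_{\mathcal T}]\ge Mv-CBz^{-2}.$$
Apply it also to $\bar r(D;\cdot)$ for one honest account, with $y$ the other $h-1$ honest reports. Every $D$ has probability at least $\lambda$ under $\mu_{\theta'}$. So that account's expected payment on $\mathcal T$ is at most $C(v+L)$.

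The adversary receives the total minus the honest payments, and his payoff is not positive. Hence
$$0\ge Mv-CBz^{-2}-Ch(v+L).$$
Since $Ch\le M/2$ and $z^{-2}=(h^2/M)^{1/3}$, part (a) follows. ∎

### D.3 Proof of Theorem 6.2(b)

We combine attacks against $h,2h,\dots,(m+1)h$ honest providers. The attacks are chosen so that together they almost reproduce the honest distribution of reports, while the honest providers receive a non-positive amount in total.

*Notation.* Identify a signed measure on multisets of size $k$ with a homogeneous polynomial of degree $k$ in variables $z_D$. Multiplication then corresponds to independent union. Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$, and let $F_-$ be its negative part. Put
$$Z_\theta=\sum_D\mu_\theta(D)z_D,\qquad P_j=\sum_\theta p(\theta)Z_\theta^j .$$
Thus $P_j$ is the distribution of $j$ honest reports.

If the degrees of $F$ and $F'$ add up to $M$, let $\operatorname{Pay}(F\mid F')$ be the expected payment to a group of accounts drawn from $F$ when the rest are drawn independently from $F'$. Extend this bilinearly to signed measures. The total payment is a linear functional $T$ with
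$$T(FF')=\operatorname{Pay}(F\mid F')+\operatorname{Pay}(F'\mid F),\qquad T(P_M)=Mv .$$
By symmetry among accounts,
$$\operatorname{Pay}(Z_\theta^j\mid F)=j\operatorname{Pay}(Z_\theta\mid Z_\theta^{j-1}F). \tag{6}$$
Any group receives at most $\Gamma=B+ML$ in absolute value. So $|T(F)|\le\Gamma\|F\|$, and the hypothesis gives
$$\operatorname{Pay}(F\mid P_j)\le\Gamma\|F_-\|\qquad(h\le j<M). \tag{7}$$

Let $d=\lfloor c_1M/h^2\rfloor$, where $c_1\le1/4$ is a small constant chosen below. If $d<m+1$, then $M/h^2$ is bounded and the result follows from $v\le B/M$. So assume $d\ge m+1$. Then $(m+1)h\le2dh\le M/2$.

*Step 1: cancelling the honest providers' payments.* Put $U_\theta=Z_\theta^h$. Define polynomials $a_1,\dots,a_{m+1}$ in the $U_\theta$ by
$$\sum_{s=1}^{m+1}s\,a_s\,u^{s-1}=\prod_\theta(U_\theta-u).$$
Then $a_s$ is homogeneous of degree $m+1-s$ in the $U_\theta$. Let $\rho$ be any homogeneous polynomial of degree $M-(m+1)h$ in the $z_D$. By (6),
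$$\sum_s\operatorname{Pay}(P_{sh}\mid a_s\rho)=h\sum_\theta p(\theta)\operatorname{Pay}\Big(Z_\theta\ \Big|\ Z_\theta^{h-1}\rho\sum_s s\,a_sU_\theta^{s-1}\Big)=0,$$
because the inner sum vanishes. Moreover, $\operatorname{Pay}(P_{sh}\mid P_{M-sh})\le0$ by (7), since a group of $sh$ accounts could itself be simulated by an adversary.

Define
$$Q_s=P_{M-sh}+a_s\rho,\qquad E=(m+1)P_M-\sum_sP_{sh}Q_s .$$
We have just shown that $\sum_s\operatorname{Pay}(P_{sh}\mid Q_s)\le0$. Applying (7) to $\operatorname{Pay}(Q_s\mid P_{sh})$ gives
$$(m+1)Mv\ \le\ \Gamma\Big(\|E\|+\sum_s\|(Q_s)_-\|\Big). \tag{8}$$

*Step 2: choosing $\rho$.* Fix $\theta$ and put $w_\eta=U_\eta/U_\theta-1$ for $\eta\ne\theta$. If $F$ is homogeneous of degree $i$ in the $U_\eta$, write $F=U_\theta^iF^\theta(w)$. Let
$$W^\theta=\sum_sa_s^\theta P_{sh}^\theta,\qquad \Delta^\theta=\sum_s\big(1-P_{sh}^\theta\big).$$
These polynomials in $w$ have degree at most $m+1$ and do not depend on $h$ or $M$. We have $\Delta^\theta(0)=0$ and
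$$W^\theta(0)=\int_0^1(1-u)^m\,du=\frac1{m+1}\ne0 .$$
So $\Delta^\theta/W^\theta$ is analytic near $0$ and vanishes there. Let $\rho^\theta$ be its Taylor polynomial of degree $d$, and set
$$\rho=\sum_\theta p(\theta)Z_\theta^{M-(m+1)h}\rho^\theta(w).$$
This is a polynomial in the $z_D$ because $dh\le M-(m+1)h$. Substituting,
$$Q_s=\sum_\theta p(\theta)Z_\theta^{M-sh}\big(1+a_s^\theta\rho^\theta\big),\qquad E=\sum_\theta p(\theta)Z_\theta^M\big(\Delta^\theta-W^\theta\rho^\theta\big). \tag{9}$$

The polynomials $a_s^\theta\rho^\theta$ and $\Delta^\theta-W^\theta\rho^\theta$ have degree at most $2d$ and no constant term. The second has no terms of degree at most $d$. By Cauchy's estimates, the absolute values of their degree-$j$ coefficients sum to at most $C_1^j$, where $C_1$ does not depend on $d$, $h$ or $M$.

*Step 3: the corrections are small.*

**Claim D.1.** There are constants $c_2,C_2$ with the following property. Let $M/2\le k\le M$, $q\ge2$, $j\ge1$ and $qjh^2\le c_2M$. For every monomial $w^\alpha$ of degree $j$, the signed measure $Z_\theta^kw^\alpha$ has a density $g$ with respect to $Z_\theta^k$ that satisfies
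$$\|g\|_q\le\big(C_2\,qjh^2/M\big)^{j/2}.$$

*Proof.* Put $y_\eta=Z_\eta/Z_\theta-1$, so that $w_\eta=(1+y_\eta)^h-1$. Consider first a monomial $y_{\eta_1}\cdots y_{\eta_i}$ with $i\le k$. Its density is the symmetrization, over $k$ independent samples from $\mu_\theta$, of $\prod_{l=1}^i x_{\theta\eta_l}(D_l)$.

Each factor has mean zero and is bounded by $A$. So the symmetrization is an average of $\binom ki$ orthogonal functions, one for each set of $i$ samples, each bounded by $A^i$. Its $L^2$ norm is therefore at most $(A^2i/k)^{i/2}$. By Lemma A.1, its $L^q$ norm is at most $\big(2A^2qi/(\lambda M)\big)^{i/2}$.

Now expand $w^\alpha$ in $y$. Only degrees $i$ with $j\le i\le jh\le k$ occur. The coefficients of degree $i$ are non-negative and sum to at most $\binom{jh}{i}\le(ejh/i)^i$. Hence
$$\|g\|_q\le\sum_{i\ge j}\Big(\frac{2e^2A^2\,qj^2h^2}{\lambda\,iM}\Big)^{i/2}\le\sum_{i\ge j}\Big(\frac{2e^2A^2\,qjh^2}{\lambda M}\Big)^{i/2}.$$
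For small $c_2$, the geometric series is at most twice its first term. ∎

Consider one $\theta$-summand of $Q_s$ or $E$ in (9), without its weight $p(\theta)$. For $1\le j\le2d$, let $g_j$ be the density of its degree-$j$ part. Apply Claim D.1 with $q=4d/j\ge2$, so that $qjh^2\le4c_1M$. For small enough $c_1$,
$$\|g_j\|_{4d/j}\le C_1^j(4C_2c_1)^{j/2}\le8^{-j}.$$

Only degrees $j>d$ occur in $E$, so $\|E\|\le\sum_{j>d}8^{-j}\le8^{-d}$.

For $Q_s$, the density is $1+\sum_jg_j$. Since $\sum_j2^{-j}\le1$, its negative part is at most $\sum_j|g_j|\mathbf 1\{|g_j|>2^{-j}\}$. Moreover,
$$\mathbb E\big[|g_j|\mathbf 1\{|g_j|>2^{-j}\}\big]\le2^{-j}\,\mathbb E\big[(2^j|g_j|)^{4d/j}\big]\le2^{-j}4^{-4d}.$$
So $\|(Q_s)_-\|\le4^{-4d}\le8^{-d}$.

Substituting these bounds into (8) gives $v\le2(L+B/M)\,8^{-d}$. Since $d=\lfloor c_1M/h^2\rfloor$, this proves (b). ∎
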